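# Fusion for quantum affine algebras and curves of genus one

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a simple Lie algebra. At a negative level, the $\mathfrak g$-locally finite part of the category $\mathcal O$ of $\widehat{\mathfrak g}$ carries a fusion product [KL]. Kazhdan and Soibelman [KS] posed the problem of defining fusion for $U_q(\widehat{\mathfrak g})$. Starting from the vertex operators of [FR], they constructed a part of it, the product $M\dot\otimes X$ of a module in $\mathcal O$ with a finite-dimensional module. They saw that this product is governed by an elliptic curve, and associated this with the lack of a monoidal structure. The elliptic side was later related to elliptic quantum groups [Mo], [EM]. To my knowledge it has not been decided whether $\dot\otimes$ extends to a fusion product, or whether anything forces the curve to appear.

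We answer both questions at non-resonant levels. We study semisimple module categories over finite-dimensional representations whose multiplicities are those of $\dot\otimes$, and call them KL-modules. The definition involves no analyticity, no difference equation and no classical limit. There are three results.

1. For any $\mathfrak g$, every KL-module determines an irreducible curve $E$ of arithmetic genus one with a point $\eta$ of infinite order (Theorem 2.2.2).
2. In type $A$, the pair $(E,\eta)$ is a complete invariant up to reparametrization, and every pair occurs (Theorem 3.1.2).
3. A KL-module can have a compatible fusion product only if $E$ is singular, and in type $A$ the converse holds (Theorem 4.1.2). The curve of $\dot\otimes$ is smooth. So **for every $\mathfrak g$ and every non-resonant level, $\dot\otimes$ does not extend to a fusion on $\mathcal O$** (Theorem 4.2.3).

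Only countably many levels are resonant, and they are not treated here. I have not proved the classification outside type $A$.

The closest earlier classifications are those of categories with prescribed fusion rules [KW], [H], which have no spectral parameter, and of quasi-classical dynamical $R$-matrices depending on a difference of spectral parameters [EV]. Extracting a curve from the Yang–Baxter equation goes back to Krichever [Kr]; see [A] for the classical equation. We obtain the curve from the ring stabilizing a space of Laurent series, an idea taken from [SW].

## §1. Module categories

### 1.1. Definitions

**1.1.1.** Let $q\in\mathbb C^*$ not be a root of unity. We consider a monoidal abelian category $\mathcal C$, with an exact monoidal functor $\operatorname{Res}$ to a semisimple category whose simple objects are $L_\lambda$, $\lambda\in\Lambda^+$. There are two cases.

**(L)** Let $V_i(u)$ be the fundamental modules of the quantum loop algebra of $\mathfrak g$. The category $\mathcal C$ is generated by the modules $V_i(q^je^t)/t^N$, $j\in\mathbb Z$, $N\geq1$, under sums, tensor products and subquotients. The functor $\operatorname{Res}$ is restriction to $U_q(\mathfrak g)$.

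**(H)** The category $\mathcal C=\mathcal H$ consists of the finite-dimensional modules over the affine Hecke algebras of all $GL_k$, with spectrum in $q^{2\mathbb Z}$. Its product is induction. Fix $2\le n\le\infty$. The functor $\operatorname{Res}$ is restriction to the finite Hecke algebras followed, for finite $n$, by Schur–Weyl duality with $U_q(\mathfrak{gl}_n)$. Thus $\Lambda^+$ is the set of partitions with at most $n$ rows.

**1.1.2. Definition.** A *KL-module* is a semisimple $\mathbb C$-linear right $\mathcal C$-module category with simple objects $M_\lambda$, $\lambda\in\Lambda^+$, such that the functors
$$F_{\lambda\mu}(X)=\operatorname{Hom}(M_\mu,M_\lambda\cdot X)$$
are exact and $\dim F_{\lambda\mu}(X)=\dim\operatorname{Hom}(L_\mu,L_\lambda\otimes\operatorname{Res}X)$.

Equivalences are required to preserve the labels $\lambda$. The target of $\operatorname{Res}$ is a KL-module, which we call *standard*. Associativity gives
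$$F_{\lambda\mu}(X\otimes Y)=\bigoplus_\kappa F_{\lambda\kappa}(X)\otimes F_{\kappa\mu}(Y).$$

**1.1.3. Lemma.** *Each functor $F_{\lambda\mu}$ is isomorphic to the corresponding functor of the standard module.*

*Proof.* The category $\mathcal C$ is that of finite-dimensional comodules over a coalgebra ([EGNO], 1.9.15). An exact functor to vector spaces is the cotensor product with an injective comodule. This comodule is determined by its socle, that is, by the dimensions of the functor on simple objects. ∎

These isomorphisms need not respect associativity.

### 1.2. Face weights

**1.2.1.** In case (L) fix a vertex $i$ and put $V=V_i$, $\omega=\omega_i$, $\alpha=\alpha_i$, $\mathbf q=q_i^{\pm2}$. In case (H) let $V(u)$ be the one-dimensional module for $k=1$, and put $\omega=\varepsilon_1$, $\alpha=\varepsilon_1-\varepsilon_2$, $\mathbf q=q^{\pm2}$.

Let $R(u,v):V(u)\otimes V(v)\to V(v)\otimes V(u)$ be the rational intertwiner equal to $1$ on $L_{2\omega}$. The two highest weight vectors of $V$ span an evaluation module for the corresponding quantum loop algebra of $\mathfrak{sl}_2$. Hence, for the appropriate sign in $\mathbf q$, the operator $R$ acts on $L_{2\omega-\alpha}$ by
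$$\rho(u,v)=\frac{\mathbf qv-u}{\mathbf qu-v}.\tag{1}$$

**1.2.2.** Let $\Sigma_j$ be the formal neighbourhood of $\mathbf q^j$. Put $\Sigma=\bigsqcup_{j\in\mathbb Z}\Sigma_j$, and let $s:\Sigma\to\Sigma$ be multiplication by $\mathbf q$. We denote the centre of $\Sigma_j$ by $j$, and choose an $s$-invariant coordinate $t$ on the discs.

Let $[u,v]$ be the function equal to $t(u)-t(v)$ on each $\Sigma_j\times\Sigma_j$, and to $1$ on the other components of $\Sigma^2$. We write $f\sim g$ if $f/g$ is a unit on every component.

**1.2.3.** By exactness, $F_{\lambda\mu}(V(u))$, defined as a limit over the truncations modulo $t^N$, is a vector bundle on $\Sigma$. Choose a basis and regard its elements as edges from $\lambda$ to $\mu$. A change of these bases is a *gauge transformation*.

The bundle $F_{\lambda\mu}(V(u_1)\otimes\dots\otimes V(u_k))$ has a basis of paths. On paths of length two, $R$ induces matrices $W(u,v)$, the *face weights*, with one block for each pair of endpoints. They satisfy $W(v,u)W(u,v)=1$ and
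$$W_1(v,w)W_2(u,w)W_1(u,v)=W_2(u,v)W_1(u,w)W_2(v,w).\tag{2}$$
By Lemma 1.1.3 each block has the form $g(v,u)W^{\rm st}(u,v)g(u,v)^{-1}$, where $W^{\rm st}$ is the standard block and $g$ is regular and invertible. In the same way $W_1,W_2$ are simultaneously conjugate to the standard operators.

## §2. The spectral curve

### 2.1. The first blocks

**2.1.1.** The block of $W$ from $0$ to $2\omega$ is a unit $a(u,v)$, with $a(u,u)=1$ and $a(u,v)a(v,u)=1$. We divide $W$ by $a$; this preserves (2).

Let $r(u,v)$ be the $1\times1$ block from $0$ to $2\omega-\alpha$. Let
$$T=\begin{pmatrix}A&B\\C&D\end{pmatrix}$$
be the block from $\omega$ to $3\omega-\alpha$, where the first path passes through $2\omega-\alpha$ and the second through $2\omega$. By 1.2.3 we have $r(u,u)=1$, $T(u,u)=1$ and
$$r\sim\det T\sim [u,sv]/[su,v].$$
The matrix $[su,v]T$ is regular. Its restriction $T^{\rm res}(u)$ to $v=su$ has rank one at every centre.

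On paths from $0$ to $3\omega-\alpha$ we have $W_1=\operatorname{diag}(r,1)$ and $W_2=T$. The lower right entry of (2) is
$$D(u,w)-D(u,v)D(v,w)=C(u,v)\,r(u,w)\,B(v,w).\tag{3}$$

**2.1.2. Lemma.** *The function $D^{\rm res}$ is a unit, and $B\sim C\sim[u,v]/[su,v]$. There is a unit $\gamma$ such that*
$$D(v,w)=\gamma(v)\,r(s^{-1}v,w)\,B(v,w).\tag{4}$$

*Proof.* In the standard module the residues of $W_1$ and $W_2$ are multiples of the two singlet projectors in a product of three $U_q(\mathfrak{sl}_2)$-doublets. They have different kernels and different images. By 1.2.3 the same holds for our module. Comparing kernels at the point $(j-1,j,j+1)$ shows that the second column of $T^{\rm res}(j)$ is nonzero. Comparing images at $(j+2,j+1,j)$ shows that its second row is nonzero. The rank is one, so $D^{\rm res}(j)\ne0$.

The residue of (3) at $v=su$ gives (4) with $\gamma$ regular. Now consider $B(v,w)$ on $\Sigma_j\times\Sigma_k$.

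- For $k=j$, the equalities $B(v,v)=0$, $D(v,v)=1$ and (4) show that $\gamma$ is a unit and $B\sim[v,w]$.
- For $k=j+1$, (4) gives $B\sim D$.
- For $k=j-1$, we have $B(v,w)=-B(w,v)/\det T(w,v)$, which is a unit.
- For the other $k$, $B$ divides $D$ by (4). So it divides the unit $\det T$.

The residue of (3) at $w=sv$ gives the statement for $C$ in the same way. ∎

### 2.2. Construction of the curve

**2.2.1.** Let $\mathcal K$ be the ring of families of Laurent series on the discs $\Sigma_j$ with finitely many poles, and let $\mathcal K_+$ be the subring of regular families. For a function $f(u,w)$ and $u\in\Sigma_j$, expansion in $t(u)$ gives an element $f(u,\cdot)\in\mathcal K[[t]]$. We denote its constant term by $f_j$. Thus $r_j$ and $B_j$ are invertible in $\mathcal K$, with
$$\operatorname{div}r_j=(j-1)-(j+1),\qquad \operatorname{div}B_j=(j)-(j+1).$$

For $f=r$ or $D$, let $\langle f\rangle$ be the span of all coefficients of these expansions. The coefficient of $t^m$ on $\Sigma_j$ has exactly one pole, of order $m+1$, at $j+1$. Hence $\mathcal K=\langle f\rangle\oplus\mathcal K_+$. Define
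$$\mathcal A=\{\psi\in\mathcal K:\ \psi\langle r\rangle\subset\langle r\rangle\}.$$
A gauge transformation multiplies $\langle r\rangle$ by a unit, so it does not change $\mathcal A$.

**2.2.2. Theorem.** *There are a Weierstrass cubic $E$, a point $\eta$ of infinite order in its smooth locus, and identifications of the $\Sigma_j$ with the formal neighbourhoods of the points $j\eta$, such that $s$ is translation by $\eta$ and $\mathcal A$ is the ring of rational functions on $E$ regular outside $\mathbb Z\eta$.*

We call $(E,\eta)$ the *spectral curve* of the module (at the vertex $i$). The proof occupies 2.2.3–2.2.6.

**2.2.3. Lemma.** *$B(v,\cdot)/B_k\in\mathcal A[[t]]$ for every $k$.*

*Proof.* After multiplication by $[su,v]$, the left side of (3) lies in $\langle D\rangle[[t(u),t(v)]]$. The series $[su,v]C(u,v)$ is nonzero, and power series with coefficients in $\mathcal K/\langle D\rangle$ have no torsion. Therefore $B(v,\cdot)\langle r\rangle\subset\langle D\rangle[[t]]$.

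In particular $B_k\langle r\rangle\subset\langle D\rangle$. These spaces are complements to $B_k\mathcal K_+$ and $\mathcal K_+$ respectively. The intersection of the last two has codimension one in each. So $B_k\langle r\rangle=\langle D\rangle$, and the lemma follows. ∎

**2.2.4.** For a nonzero effective divisor $\mathfrak d$ on $\Sigma$, let $\mathcal A(\mathfrak d)$ consist of the elements of $\mathcal A$ with poles bounded by $\mathfrak d$.

**Lemma.** *$\dim\mathcal A(\mathfrak d)=\deg\mathfrak d$. The coefficients of the series in 2.2.3 span $\mathcal A$.*

*Proof.* Let $\psi\in\mathcal A((j))$. Then $\psi r_{j+1}\in\langle r\rangle$ has at most a simple pole, at $j+2$. So it is a multiple of $r_{j+1}$, and $\psi$ is constant. This gives $\dim\mathcal A(\mathfrak d)\le\deg\mathfrak d$.

Choose $k$ such that $k$ and $k+1$ lie outside the support of $\mathfrak d$. Let $j$ be in the support and $v\in\Sigma_{j-1}$. The coefficient of $t^m$ in $B(v,\cdot)/B_k$ has a pole of order exactly $m+1$ at $j$, at most a simple pole at $k$, and no other poles. Together with $1$ we obtain $1+\deg\mathfrak d$ independent elements of $\mathcal A(\mathfrak d+(k))$. Both assertions follow. ∎

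**2.2.5. Lemma.** *Restriction to any one disc is injective on $\mathcal A$.*

*Proof.* The divisors of the units $B_j/B_k$ of $\mathcal A$ generate the group of divisors $\sum n_j(j)$ with $\sum n_j=\sum jn_j=0$. Suppose $\psi\in\mathcal A(\mathfrak d)$ vanishes on $\Sigma_j$. For a suitable $k$ there is a unit $\varphi\in\mathcal A$ with divisor $\mathfrak d+(k)-(1+\deg\mathfrak d)(j)$. Then $\varphi\psi$ has no poles. So it is constant, and therefore zero. ∎

**2.2.6.** We finish the proof of Theorem 2.2.2. The ring $\mathcal A_0=\bigcup_m\mathcal A(m(0))$ is a domain with one basis element of each pole order $0,2,3,\dots$. It is therefore the coordinate ring of a Weierstrass cubic $E$ with its origin removed, and $\Sigma_0$ is the formal neighbourhood of the origin.

For $j\ne0$, evaluation at $j$ defines a point $e_j\in E$, with maximal ideal $\mathfrak m_j\subset\mathcal A_0$. If $\psi\in\mathcal A(\sum d_j(j))$, then $\psi\prod_{j\ne0}\mathfrak m_j^{d_j}\subset\mathcal A_0$. So $\psi$ is a rational function on $E$, regular outside the origin and the $e_j$ with $d_j>0$.

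Take a nonconstant $\psi\in\mathcal A((0)+(j))$. It has a simple pole on $\Sigma_j$, and $\psi\mathfrak m_j\subset\mathcal A_0$. If $e_j$ were a node or a cusp, this inclusion would make $\psi$ integral over $\mathcal A_0$, hence regular on $\Sigma_j$. So $e_j$ is smooth, and $\psi$ has a simple pole there. It follows that $\Sigma_j$ is the formal neighbourhood of $e_j$. The points $e_j$ are distinct, because $\psi$ is regular on the discs other than $\Sigma_0,\Sigma_j$. Comparing dimensions gives $\mathcal A(\mathfrak d)=H^0(E,\mathcal O(\mathfrak d))$.

Finally, $B(v,\cdot)/B_0$ is a formal family of rational functions with divisor $(v)-(sv)-(0)+(1)$. By Abel's theorem, applied modulo each power of $t$, we have $sv=v+\eta$ with $\eta=e_1$. Since the points $e_j=j\eta$ are distinct, $\eta$ has infinite order. Theorem 2.2.2 is proved.

### 2.3. Elliptic weights

**2.3.1.** Let $\theta(z)=\sigma(z;g_2,g_3)$ be the Weierstrass function of $E$. It is entire in all three arguments, and $\mathbb C/\theta^{-1}(0)$ is the smooth locus of $E$. Lift $\eta$ to $\mathbb C$ and use the coordinate $u=j\eta+t$ on $\Sigma_j$.

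A path in the Young graph is a sequence of added boxes. We write
$$W(u,v)(x,y)=c_{xy}(u,v)\,(x,y)+b_{xy}(u,v)\,(y,x),$$
omitting the second term when $x,y$ are adjacent. Put $\xi=v-u$, and let $d$ be the content of $y$ minus the content of $x$. The weights $W^E$ given by
$$c^E_{xy}=\frac{\theta(\eta)\,\theta(d\eta-\xi)}{\theta(d\eta)\,\theta(\eta-\xi)},\qquad b^E_{xy}=\frac{\theta(\xi)\,\theta(d\eta+\eta)}{\theta(d\eta)\,\theta(\eta-\xi)}\tag{5}$$
satisfy (2) and $W^E(v,u)W^E(u,v)=1$. Up to gauge they are the type $A$ weights of [JMO]; the identities extend to singular $E$ by continuity. Let $r^E,T^E$ be their first blocks.

**2.3.2. Proposition.** *We have $r(u,\cdot)/r_0\in\mathcal A[[t]]$. After a gauge transformation on the edges ending at $2\omega-\alpha$ and $3\omega-\alpha$, we have $r=r^E$ and $T=T^E$.*

*Proof.* We have $r_0\mathcal A\subset\langle r\rangle$. For large $\mathfrak d$, the elements with poles bounded by $\mathfrak d$ form a space of dimension $\deg\mathfrak d$ on both sides. So $r_0\mathcal A=\langle r\rangle$, which gives the first claim.

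The units $r(u,\cdot)/r_0$ and $B(u,\cdot)/B_0$ of $\mathcal A[[t]]$ have the same divisors as the analogous units formed from $r^E$ and $B^E$. Since $\mathcal A\cap\mathcal K_+=\mathbb C$, each of $r/r^E$ and $B/B^E$ is a product $h(u)k(w)$ of units. For $r$ we have $k=h^{-1}$, since $r(u,u)=1$. Rescaling the edge ending at $2\omega-\alpha$, and then the two edges ending at $3\omega-\alpha$, gives $r=r^E$ and $B=B^E$.

Now $D$ is determined by (4) and $D(v,v)=1$. Then $C$ is determined by (3), and $A$ by $T(v,u)T(u,v)=1$. The matrix $T^E$ satisfies the same equations. ∎

## §3. Classification in type A

### 3.1. The statement

**3.1.1.** In this section we are in case (H). The modules $V(u_1)\otimes\dots\otimes V(u_k)$ over the components of $\Sigma^k$ are projective generators for the completed affine Hecke algebra. Their endomorphism algebra $\widehat H_k$ has the following description ([BK], [KKK]). It is the subalgebra of the twisted group algebra of $S_k$ over meromorphic functions on $\Sigma^k$ generated by the regular functions and the elements
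$$(R_m-1)\,[su_m,u_{m+1}]/[u_m,u_{m+1}],$$
where the transposition $R_m$ acts as the intertwiner of 1.2.1. Its blocks are completed quiver Hecke algebras of type $A$, and have global dimension $k$ [Mc].

A right exact action of $\mathcal H$ in which $V$ acts by the Young graph is therefore the same as a system of face weights, up to gauge, satisfying (2) and $W(v,u)W(u,v)=1$, with $(W-1)[su,v]/[u,v]$ regular.

This description depends only on $(\Sigma,s)$, so it identifies the categories $\mathcal H$ for different $q$. It also gives two kinds of monoidal autoequivalences: changes of the coordinate $t$, and substitutions $R\mapsto aR$, where $a$ is a unit with $a(u,u)=1$ and $a(u,v)a(v,u)=1$. We call their compositions *reparametrizations*. They preserve characters, hence the classes of simple objects, and they do not change the spectral curve.

**3.1.2. Theorem.** *For each $2\le n\le\infty$, the spectral curve gives a bijection from KL-modules over $\mathcal H$, up to equivalence and reparametrization, to isomorphism classes of pairs $(E,\eta)$ as in Theorem 2.2.2. The module corresponding to $(E,\eta)$ has the weights (5).*

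### 3.2. Uniqueness

**3.2.1. Lemma.** *In every $2\times2$ block of a KL-module, all four entries of the residue at $v=su$ are units.*

*Proof.* Let the block go from $\nu$ to $\mu=\nu+x+y$. Let $N_\nu$ be an evaluation module, whose restriction to the finite Hecke algebra is the Specht module of shape $\nu$. For any centre $j$, the evaluation parameter can be chosen so that Frobenius reciprocity gives a surjection $N_\nu\otimes V(j)\to N_{\nu+x}$. The induced map
$$F_{0\mu}(N_\nu\otimes V(j)\otimes V(j'))\longrightarrow F_{0\mu}(N_{\nu+x}\otimes V(j'))$$
is, up to a nonzero scalar, the coordinate function of the path $(x,y)$.

Thus the residue, and any one coordinate function on its source or target, are values of the single functor $F_{0\mu}$ on morphisms of $\mathcal H$. By Lemma 1.1.3, a row or column of the residue vanishes at a centre only if it does in the standard module. There the residue is a multiple of an antisymmetrizer in Young's seminormal form, and has no zero entries. A matrix of rank one with no zero row or column has no zero entries. ∎

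**3.2.2. Proposition.** *After a reparametrization and a gauge transformation, a KL-module with spectral curve $(E,\eta)$ has the weights $W^E$.*

*Proof.* Reparametrize so that $a=1$ and $t$ is the coordinate of 2.3.1. We treat the blocks ending at $\mu$ by induction on $|\mu|$, rescaling only the edges which end at $\mu$. Proposition 2.3.2 covers $|\mu|=2$ and $\mu=(2,1)$. The remaining cases occupy 3.2.3–3.2.5.

**3.2.3.** For the blocks ending at $\mu$ put $\bar b=b/b^E$ and $\bar c=c/c^E$. We call a function $h(u)/h(v)$, with $h$ a unit, a *coboundary*. Rescaling the edge with box $x$ multiplies all the $\bar c_{zx}$ by one arbitrary coboundary. On three-step paths ending at $\mu$ we have $W_1=W_1^E$ by induction.

Let $x,y$ be removable boxes of $\mu$. Let $z$ be removable from $\mu-x-y$ and not adjacent to $y$. The entry of (2) from $(z,x,y)$ to $(y,z,x)$ has one term on each side, and gives
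$$\bar b_{xy}(u,w)=\bar c_{zx}(u,v)\,\bar b_{xy}(v,w).\tag{6}$$
Hence $\bar b_{xy}(u,w)\bar b_{xy}(v,w')=\bar b_{xy}(u,w')\bar b_{xy}(v,w)$. The function $\bar b_{xy}$ is regular, and is a unit on each $\Sigma_j\times\Sigma_{j+1}$ by Lemma 3.2.1. Taking $v,w'$ to be the centres $0,1$, we obtain:

**(a)** *$\bar b_{xy}(u,w)=h(u)k(w)$ with units $h,k$, and $\bar c_{zx}$ is a coboundary.*

Next let $x$ be removable from $\mu$, and let $y\ne z$ be removable from $\mu-x$. The entry of (2) from $(z,y,x)$ to $(y,z,x)$ gives
$$P\,\bar c_{yx}(u,w)+Q\,\bar c_{zx}(u,w)=(P+Q)\,\bar c_{zx}(u,v)\,\bar c_{yx}(v,w),\tag{7}$$
where
$$P=b^E_{zy}(v,w)\,c^E_{yx}(u,w)\,c^E_{zy}(u,v),\qquad P+Q=c^E_{zx}(u,v)\,b^E_{zy}(u,w)\,c^E_{yx}(v,w).$$

**(b)** *If $\bar c_{zx}=1$, then $\bar c_{yx}=1$.*

Indeed, $\delta=\bar c_{yx}-1$ then satisfies $P\,\delta(u,w)=(P+Q)\,\delta(v,w)$. Let $d$ be the content of $x$ minus that of $z$. Since $x$ and $y$ have different contents, $(P+Q)/P$ vanishes along $v=s^du$. A nonzero function of $(u,w)$ or of $(v,w)$ has order zero along this divisor. Looking at $\Sigma_j\times\Sigma_{j+d}\times\Sigma_k$ for all $j,k$, we conclude that $\delta=0$.

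Finally, the off-diagonal entry of $W(v,u)W(u,v)=1$ gives
$$\bar b_{xy}(v,u)\,\bar c_{xy}(u,v)=\bar c_{yx}(v,u)\,\bar b_{xy}(u,v).\tag{8}$$

**3.2.4.** Suppose $\mu$ is a rectangle with corner $x$. All blocks ending at $\mu$ have size one, and each $\bar c$ is a unit by 1.2.3. If $\mu$ is a row or a column, (2) says that
$$\bar c(u,w)=\bar c(u,v)\,\bar c(v,w).$$
Otherwise let $y$ be the box above $x$, and $z$ the box to its left. On the divisor $v=sw$ we have $P+Q=0$ and $P\ne0$. So (7) gives $\bar c_{yx}=\bar c_{zx}$, and then reduces to the same equation. In both cases $\bar c$ is a coboundary, and rescaling the edge with box $x$ makes it $1$.

**3.2.5.** Suppose $\mu$ is not a rectangle and $\mu\neq(2,1)$. Let $x,y$ be any two removable boxes. Some removable box $z$ of $\mu-x-y$ is not adjacent to both of them: otherwise $\mu-x-y$ would be a rectangle with one row and one column. By (a), one of $\bar b_{xy},\bar b_{yx}$ factorizes. By (8), $\bar c_{xy}$ is then a coboundary if and only if $\bar c_{yx}$ is.

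By (a), some $\bar c_{zx}$ is a coboundary. Rescale the edge $x$ to make it $1$. By (b), all $\bar c_{z'x}$ equal $1$. For every other removable box $y$, the function $\bar c_{xy}$ is now a coboundary. Rescaling the edge $y$ and using (b) again, we reach $\bar c=1$ in all blocks ending at $\mu$.

Now (8) says that each $\bar b$ is symmetric, and (6) says that one of $\bar b_{xy},\bar b_{yx}$ is independent of its first argument. So that one is constant. The diagonal entry of $W(v,u)W(u,v)=1$ gives $\bar b_{xy}\bar b_{yx}=1$. For three removable boxes, the entry of (2) from $(z,x,y)$ to $(y,x,z)$ gives $\bar b_{zy}=\bar b_{zx}\bar b_{xy}$. Hence rescaling the edges by constants makes every $\bar b$ equal to $1$. Proposition 3.2.2 is proved.

### 3.3. Existence

**3.3.1.** By 3.1.1 the weights (5) define a right exact action, with $F_{\lambda\mu}(N)=P_{\lambda\mu}\otimes_{\widehat H_k}N$. Here $P_{\lambda\mu}$ is the free module over functions on $\Sigma^k$ spanned by the paths from $\lambda$ to $\mu$.

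In each block, $P_{\lambda\mu}$ is finitely generated and free over the centre, a regular local ring of dimension $k$. Dividing by a regular system of parameters raises its projective dimension by $k$. Since the global dimension is $k$, the module $P_{\lambda\mu}$ is projective. So the action is exact.

**3.3.2.** Fix $\lambda,\mu$ and a simple module $N$. The preceding argument applies whenever $\theta(m\eta)\ne0$ for a certain finite set of nonzero integers $m$. This is a connected set of parameters $(g_2,g_3,\eta)$, on which $\dim F_{\lambda\mu}(N)$ is upper semicontinuous.

The module $N$ is a composition factor of some $V(j_1)\otimes\dots\otimes V(j_k)$. By exactness, the sum of the dimensions over all its composition factors is the number of paths, which is constant. Hence each dimension is constant. By Proposition 3.2.2 the standard module occurs for one value of the parameters. So (5) always defines a KL-module.

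For this module the coefficients of $B^E(v,\cdot)/B^E_k$ are rational functions on $E$, regular outside $\mathbb Z\eta$. By Lemma 2.2.4 its spectral curve is $(E,\eta)$. Theorem 3.1.2 is proved.

## §4. Fusion

### 4.1. Fusion and singular curves

**4.1.1. Definition.** Put $G(X)=M_0\cdot X$. A *fusion* on a KL-module is a $\mathbb C$-linear monoidal structure $*$ with unit $M_0$, together with natural isomorphisms
$$M\cdot X\simeq M*G(X)$$
which reduce to the unit constraint for $M=M_0$. We require that, through these isomorphisms and the associativity of $*$, the constraint $(M\cdot X)\cdot Y\simeq M\cdot(X\otimes Y)$ be obtained by applying $M*-$ to the constraint for $M_0$.

This is how the fusion of [KL] is related to the product with evaluation modules.

**4.1.2. Theorem.** *If a KL-module has a fusion, its spectral curve is singular. In case (H) the converse holds.*

*Proof.* The classes of the objects $\operatorname{Res}X$ span the Grothendieck group. So $*$ has the same multiplicities as the tensor product of the $L_\lambda$. Put $\ell=F_{0\omega}(V(u))$. For each edge used in 2.1.1,
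$$F_{\lambda\mu}(V(u))=\operatorname{Hom}(M_\mu,M_\lambda*M_\omega)\otimes\ell.$$
Choose constant bases in the first factors and one basis of $\ell$. By Definition 4.1.1, the action of $R$ starting at $M_\omega$ is obtained by applying $M_\omega*-$ to its action starting at $M_0$. Hence $T=\Phi\operatorname{diag}(r,1)\Phi^{-1}$, where $\Phi$ is a constant associativity matrix of $*$. In particular there are constants $c\ne0$ and $c'$ with
$$B=c\,(r-1),\qquad D=c'r+1-c'.\tag{9}$$

Restrict the second variable to one disc. Then $r_j,B_j,D_j$ lie in a field $\mathbb C((t))$ containing $\mathbb C(E)$. For $j\neq k$ we have $r_j=fr_k$ and $B_j=gB_k$, where $f,g\in\mathbb C(E)$ have different divisors. By (9), $(f-g)r_k=1-g$. So all the $r_j$ are rational functions. On the normalization $\widetilde E$ their divisors are
$$\operatorname{div}r_j=(j-1)-(j+1)+\mathfrak a,$$
where $\mathfrak a$ has degree zero and does not depend on $j$.

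Suppose $\mathfrak a$ has multiplicity $-m<0$ at a point $e$. Choose $j$ with $e\notin\{j-2,\dots,j+1\}$. Then $r_{j-1}$, $r_j$ and $B_j$ have poles of order $m$ at $e$. By (4), $D_j$ has a pole of order $2m$, which contradicts (9). So $\mathfrak a=0$, and $r_j$ has degree one. Thus $\widetilde E$ is rational and $E$ is singular.

For the converse, note that the standard module has a fusion. By (1) its entry $B$ is proportional to $(v-u)/(\mathbf qu-v)$. Its curve is therefore $\mathbb P^1$ with $0$ and $\infty$ identified, and $\eta=\mathbf q$. By 3.1.1 and 3.3.2 we may vary $q$, which gives all nodal pairs. The degenerate affine Hecke algebras have the same completions [BK]. Their restriction to the symmetric groups is monoidal and gives the weights (5) with $\theta(z)=z$, which is the cuspidal pair. Now apply Theorem 3.1.2. ∎

### 4.2. The category $\mathcal O$

**4.2.1.** Let $|q|<1$. Fix a level as in [KS], and let $p$ be the step of the corresponding quantum Knizhnik–Zamolodchikov equation; then $|p|\ne1$. We call the level *non-resonant* if $p$ and $q$ are multiplicatively independent, and assume this from now on.

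Let $M_\lambda\in\mathcal O$ be the Weyl module with top $L_\lambda$, and let $\mathcal M_{q,p}$ be the category of finite direct sums of these modules. We use the following known facts ([FR]; [EFK]; [KS], §§3–5; for the singularities in (iii) see [FM]).

(i) The $M_\lambda$ are irreducible. For finite-dimensional $X$, the module $M_\lambda\dot\otimes X$ lies in $\mathcal M_{q,p}$, and $\operatorname{Hom}(M_\mu,M_\lambda\dot\otimes X)=\operatorname{Hom}(L_\mu,L_\lambda\otimes\operatorname{Res}X)$.

(ii) The associativity map for $X(u),Y(v)$ is the two-point function $\Psi(\zeta)$ of vertex operators, where $\zeta$ is the ratio of the parameters. It is holomorphic and invertible near $0$, satisfies the pentagon identity, and obeys
$$\check R(p\zeta)\Psi(p\zeta)=K\,\Psi(\zeta)\,K'.$$
Here $K,K'$ are constant and invertible, and $\check R$ is the intertwiner given by the universal $R$-matrix.

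(iii) $\check R$ is meromorphic. For $X,Y\in\mathcal C$ it is regular and invertible outside $q^{\mathbb Z}$.

(iv) The entries of the resulting face weights, normalized as in 2.1.1, are multiplied by constants under $\zeta\mapsto p\zeta$.

If $|p|<1$, then (ii) and (iii) show that $\Psi$ is regular and invertible on $q^{\mathbb Z}$. So $\mathcal M_{q,p}$ is a KL-module. If $|p|>1$, the same holds for $\check R\Psi$. By the hexagon identities for $\check R$, this makes $\mathcal M_{q,p}$ a KL-module for the opposite coproduct, to which §§1–2 apply equally. In both cases the normalized face weights are those of (iv).

**4.2.2. Proposition.** *The spectral curve of $\mathcal M_{q,p}$ is $(\mathbb C^*/p^{\mathbb Z},\mathbf q)$.*

For $\mathfrak{sl}_n$ this can also be read from the formulas of [FR] and [Mo].

*Proof.* By (iv), $B(v,w)/B(v',w)$ is $p$-periodic in $w$. By Lemma 2.2.4, $\mathcal A$ consists of elliptic functions. We obtain a nonconstant map $\pi:\mathbb C^*/p^{\mathbb Z}\to\widetilde E$ which takes multiplication by $\mathbf q$ to translation by $\eta$. Its ramification locus is finite and invariant under a translation of infinite order, so it is empty. Thus $E$ is smooth and $\pi$ is an isogeny.

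By (ii) and (iii), $r$ and $T$ are regular and invertible outside $p^{\mathbb Z}q^{\mathbb Z}$. Identity (4) persists by analytic continuation, so $B$ has no zeros there either. Hence the fibre of $\pi$ over a pole of $B_0/B_1$ lies in the torsion-free subgroup $q^{\mathbb Z}$. So $\pi$ has trivial kernel. ∎

**4.2.3. Theorem.** *Let $\mathfrak g$ be any simple Lie algebra, and let the level be non-resonant. Neither $\mathcal O$ nor $\mathcal M_{q,p}$ has a monoidal structure extending $\dot\otimes$ in the sense of Definition 4.1.1. This remains true if compatibility with associativity is required only for pairs $X,Y$ in generic position in the sense of [KS], 5.2.4.*

*Proof.* Every $M_\lambda$ is a summand of some $G(X)$. So such a structure on $\mathcal O$ restricts to $\mathcal M_{q,p}$.

Let $w$ run over the formal neighbourhood of a point outside $p^{\mathbb Z}q^{\mathbb Z}$. The modules $V(\mathbf q^j)$ and the truncations of $V(w)$ are in generic position, in either order. As in 4.1.2 we obtain (9) for $r_j,B_j,D_j$ on this disc, in a suitable gauge.

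The rest of that proof uses only (4) and the ratios $r_j/r_k$, $B_j/B_k$. These continue analytically to the new disc. A gauge transformation changes the ratios, and the factors $\gamma(j)$ in (4), only by constants. We conclude that the spectral curve is singular, contrary to Proposition 4.2.2. ∎

**4.2.4.** Let $\mathfrak g=\mathfrak{sl}_n$. Index the Weyl modules by partitions with at most $n$ rows, with one copy for each partition. The Schur–Weyl functor [CP], [KKK] then makes $\mathcal M_{q,p}$ a KL-module over $\mathcal H$.

**Corollary.** *The modules $\mathcal M_{q,p}$ and $\mathcal M_{q',p'}$ are equivalent up to reparametrization if and only if*
$$(\mathbb C^*/p^{\mathbb Z},q^2)\simeq(\mathbb C^*/p'^{\mathbb Z},q'^2).$$
*Every KL-module over $\mathcal H$ which has no fusion is of this form.*

*Proof.* Combine Theorems 3.1.2 and 4.1.2 with Proposition 4.2.2. ∎
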